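\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\slack}{\mathit{slack}}
\newcommand{\lf}{\mathit{left}}
\newcommand{\rf}{\mathit{right}}
\newcommand{\up}{\mathit{up}}

\title{Leftmost Shortest Paths in Surface Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph of size $n$ with non-negative costs, embedded on an orientable surface of genus $g$. We give a deterministic algorithm that computes shortest path trees from all vertices of one face, as a sequence of changes, in $O(gn\log n)$ time. This removes a factor of $g$ from the bound of Erickson, Fox, and Lkhamsuren and matches the best randomized bound. If the costs are integers with sum $L$, the same algorithm runs in $O(gn\log(2+L/n))$ time, improving their $O(g^2n\log g+gL)$ bound; this result is new even for planar graphs. For unweighted undirected graphs the running time is $O(gn)$, which is optimal for every genus.

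The algorithm uses neither perturbation nor dynamic trees. We show that breaking ties by turning left works on every orientable surface, and that the dual path searched for pivots changes its route through a face only $O(gn)$ times in total.
\end{abstract}

\section{Introduction}

In the \emph{multiple-source shortest paths} problem, the input is a directed graph of size $n$ embedded on a surface of genus $g$, together with a face $r$. We want a shortest path tree rooted at each vertex of $r$. These trees may have quadratic total size, so the output is the first tree followed by the changes from each tree to the next. Klein~\cite{K05} solved the planar case in $O(n\log n)$ time, and Cabello, Chambers, and Erickson~\cite{CCE} gave a randomized $O(gn\log n)$ time algorithm for surfaces. Their algorithms are subroutines in dozens of results on distance oracles, cuts, and topologically non-trivial cycles; see Klein~\cite{K26} for a recent list.

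\paragraph{Breaking ties.}
Cabello et al.\ use randomness only to make shortest paths unique. Their deterministic variant takes $O(gn\log^2 n)$ time. In the plane, Klein avoids the issue by maintaining rightmost shortest paths, but they point out that it is unclear how to carry this strategy to higher genus. Erickson, Fox, and Lkhamsuren~\cite{EFL} instead perturb each cost by a vector of $O(g)$ integers recording homology and enclosed area. This makes shortest paths and minimum-cost flows unique, at the price of a factor of $g$ in every arithmetic operation. The resulting algorithm takes $O(g^2n\log n)$ time.

\paragraph{Small integer costs.}
Suppose both directions of every edge have non-negative integer costs, and let $L$ be the sum of all costs. Eisenstat and Klein~\cite{EK} solve the planar problem in $O(n+L)$ time. Erickson et al.~\cite{EFL} extend their method to surfaces in $O(g^2n\log g+gL)$ time, provided no directed cycle has cost zero. To our knowledge, none of these bounds for surfaces has since been improved.

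\subsection{Our Results}

We improve both multiple-source bounds of Erickson et al.\ with one deterministic algorithm (Theorem~\ref{thm:main}). It allows ties and zero-cost cycles, and it places no restriction on the genus.

\begin{center}
\begin{tabular}{lll}
\hline
Costs & Previous bounds & This paper\\
\hline
real & $O(gn\log n)$, randomized~\cite{CCE} & $O(gn\log n)$\\
 & $O(gn\log^2 n)$~\cite{CCE}, $O(g^2n\log n)$~\cite{EFL} & \\
integers with sum $L$ & also $O(g^2n\log g+gL)$~\cite{EFL} & $O(gn\log(2+L/n))$\\
all equal to $1$ & also $O(g^2n\log g)$~\cite{EFL} & $\Theta(gn)$\\
\hline
\end{tabular}
\end{center}

Our algorithm is faster than the randomized one whenever the costs are integers with average $n^{o(1)}$. In planar graphs, it interpolates between the algorithms of Klein and of Eisenstat and Klein. For example, it handles polylogarithmic costs in $O(n\log\log n)$ time.

The algorithm rests on two structural facts. First, among the shortest paths from a source to a vertex $x$, choose the one that turns left at the earliest opportunity. We show in Section~\ref{sec:leftmost} that, with at most $4g$ exceptions, the paths to $x$ from consecutive sources bound disjoint disks. Section~\ref{sec:mssp} gives a pivot rule that maintains these paths.

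Second, the search for pivots follows a path in the dual graph, and this path changes over time. We show in Section~\ref{sec:structure} that its route through a face changes only $O(gn)$ times, summed over all faces. The usual analysis of dynamic trees~\cite{ST} allows a logarithmic factor more. We can therefore replace dynamic trees by lists, cut into chunks whose size is the average cost. Section~\ref{sec:implementation} gives the implementation.

In Section~\ref{sec:lower} we show that the running time is optimal when the average integer cost is bounded. When the genus is bounded, it is optimal among algorithms that only add, subtract, and compare costs. We do not determine the complexity when both parameters grow; in particular, we neither achieve nor rule out $O(gn+n\log n)$ time for real costs. Also, unlike the scheme of Erickson et al., our rule says nothing about flows. Section~\ref{sec:applications} gives applications to distances and non-trivial cycles.

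\subsection{Additional Related Work}

We use the parametric shortest path framework~\cite{KO} as adapted by Cabello et al.~\cite{CCE}, including their red and blue vertices and their decomposition of the cut graph into $O(g)$ paths. Paying for scans with decreases in slack is due to Eisenstat and Klein~\cite{EK}. Paying for other work with changes in the homotopy class of a path is due to Erickson et al.~\cite{EFL}, and Lemma~\ref{lem:charges} plays the role of their homotopy lemma. Solid paths and splices come from Sleator and Tarjan~\cite{ST}.

For planar graphs, Das et al.~\cite{DKGW} build a distance oracle for a face with $k$ vertices in $O(n\log k)$ time; that bound is incomparable with ours. Isolating weights for surface graphs are also studied in space-bounded complexity, for example by Gupta, Sharma, and Tewari~\cite{GST} and by Choudhury, Gupta, and Tewari~\cite{CGT}.

\section{Preliminaries}

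\paragraph{Graph embeddings.}
Throughout, $G=(V,E,F)$ is a connected graph with $n\ge2$ edges, possibly with loops and parallel edges. It is cellularly embedded on a closed orientable surface $\Sigma$ of genus at most $g$, where $g\ge1$. Each edge consists of two \emph{darts} $d$ and $\bar d$, which are \emph{reversals} of each other. The embedding is given by the permutation $\pi$ that sends each dart to the next dart clockwise with the same tail. Thus $\pi(\bar d)$ follows $d$ on the boundary of the face $\lf(d)$. In the dual graph, $d$ leads from $\lf(d)$ to $\rf(d)$. The words \emph{head} and \emph{tail} always refer to the primal graph.

The \emph{regions} of a subgraph $H$ are the components of $\Sigma\setminus H$. The \emph{cut graph} $X$ of a spanning tree $T$ consists of all dual vertices and the duals of the edges outside $T$. It is connected and has cycle rank at most $2g$.

\begin{lemma}\label{lem:regions}
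Let $T_0$ be a subtree of $T$, and let $K$ be a set of non-tree edges with endpoints in $T_0$. Two faces lie in the same region of $T_0\cup K$ if and only if they lie in the same component of $X-K$. The region is an open disk if and only if the component is a tree.
\end{lemma}
\begin{proof}
The regions of $T\cup K$ are obtained by gluing faces along the edges of $X-K$, so each is homotopy equivalent to the corresponding component. We obtain $T\cup K$ from $T_0\cup K$ by repeatedly adding pendant edges. Each addition cuts a slit in a region, which changes neither its set of faces nor its homeomorphism type.
\end{proof}

\paragraph{Costs and sources.}
Every dart $d$ has a finite cost $c(d)\ge0$. A missing direction is modeled by a large cost, which counts toward $L$. We work in a word RAM in which costs can be added, subtracted, and compared in constant time. Until Section~\ref{sec:zero}, we assume that every directed cycle has positive cost, including the cycle formed by a dart and its reversal.

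Let $u_1,\dots,u_k$ be the vertices at the corners of $r$, in clockwise order around $r$. They need not be distinct, and we may assume $k\ge2$. Place a new vertex $\rho$ inside $r$, and draw a dart $a_i$, called a \emph{spoke}, from $\rho$ to the $i$th corner. Paths never use reversals of spokes. \emph{Wedge $i$} is the corner at $\rho$ between $a_i$ and $a_{i+1}$, with indices taken modulo $k$.

\section{Leftmost Shortest Paths}\label{sec:leftmost}

Consider two walks that begin with the same spoke, neither a prefix of the other. Let $d$ be the last dart of their longest common prefix. The walk whose next dart comes earlier in the sequence $\pi(\bar d),\pi^2(\bar d),\dots,\bar d$ is \emph{left of} the other. For each $x\in V$, let $P_i(x)$ be the leftmost among the paths consisting of $a_i$ followed by a shortest path from $u_i$ to $x$.

Call a dart $z\to z'$ \emph{useful for $x$} if $\dist(z,x)=c(z\to z')+\dist(z',x)$. The useful darts form an acyclic graph whose only sink is $x$.

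\begin{lemma}\label{lem:greedy}
If $P_i(x)$ enters a vertex other than $x$ along $d$, it leaves along the first dart clockwise after $\bar d$ that is useful for $x$. For fixed $i$, the paths $P_i(x)$ form a tree $T_i$.
\end{lemma}
\begin{proof}
The shortest paths to $x$ are exactly the maximal walks along useful darts, which proves the first claim. If $z$ lies on $P_i(x)$, then the prefix ending at $z$ is $P_i(z)$; otherwise, substituting $P_i(z)$ would give a shortest path left of $P_i(x)$.
\end{proof}

In an acyclic graph, a depth-first search that tries darts from left to right first reaches each vertex along its leftmost path. So $T_i$ can be found in linear time from the distances from $u_i$.

\subsection{Analysis}

Leftmost paths to a common vertex may meet and then separate again. The next lemma shows that Euler's formula limits this behavior.

\begin{lemma}\label{lem:wedge}
For each $x\in V$, we can declare all but at most $4g$ indices $i$ \emph{regular for $x$}, so that the following hold for each regular index $i$.
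\begin{enumerate}
\item[(a)] If $P_i(x)$ and $P_{i+1}(x)$ share a vertex other than $\rho$, they coincide from that vertex onward.
\item[(b)] The region $D_i(x)$ of $P_i(x)\cup P_{i+1}(x)$ containing wedge $i$ is an open disk and contains no other wedge.
\end{enumerate}
Moreover, the disks $D_i(x)$ of distinct regular indices are disjoint.
\end{lemma}
\begin{proof}
Let $H$ be the union of $P_1(x),\dots,P_k(x)$. It is a directed acyclic graph with unique source $\rho$ and unique sink $x$. By Lemma~\ref{lem:greedy}, each of these paths leaves each of its interior vertices along the first outgoing dart of $H$ clockwise after the edge on which it arrived. Every outgoing dart is used in this way, so no two outgoing darts are consecutive in $H$ around any vertex other than $\rho$.

Let $b$ be the sum of $\mathrm{outdeg}_H(z)-1$ over the vertices $z\ne\rho,x$ of $H$. Then $|V(H)|-|E(H)|=2-k-b$, so the Euler characteristics of the regions of $H$ sum to at least $k+b-2g$. A disk has characteristic $1$, and any other region has characteristic at most $0$. Hence at least $k+b-2g$ regions are disks.

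Because $H$ is acyclic, each boundary walk of a region has a corner between two outgoing darts. Such corners alternate with corners between incoming darts. The only corners between outgoing darts are the $k$ wedges. Thus every disk contains a wedge, and at least
\[
2(k+b-2g)-k=k+2b-4g
\]
disks contain exactly one. Discard each disk that lies to the right of a dart of $H$ whose tail is not $\rho$ and has outdegree at least $2$. There are at most $2b$ such darts, so at least $k-4g$ of these disks remain. Call $i$ regular if wedge $i$ lies in a remaining disk $D$.

The boundary of $D$ consists of two directed paths from $\rho$ to a common vertex $m$. One path, $Q$, begins with $a_i$ and has $D$ on its right. The other, $Q'$, begins with $a_{i+1}$ and has $D$ on its left. Every interior vertex of $Q$ has outdegree $1$, so $Q$ is a prefix of $P_i(x)$. The path $Q'$ always takes the next dart of $H$ clockwise, so it is a prefix of $P_{i+1}(x)$. The last edges of $Q$ and $Q'$ are equal or consecutive around $m$, so $P_i(x)$ and $P_{i+1}(x)$ coincide after $m$. If $P_{i+1}(x)$ meets an interior vertex of $Q$, it must follow $Q$ to $m$. This proves (a).

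The boundary of $D$ lies in $P_i(x)\cup P_{i+1}(x)$, so $D=D_i(x)$, which proves (b). Finally, distinct regions of $H$ are disjoint.
\end{proof}

\section{Multiple-Source Shortest Paths}\label{sec:mssp}

For $1\le i<k$, \emph{iteration $i$} transforms $T_i$ into $T_{i+1}$. Write $u=u_i$ and $v=u_{i+1}$. During this iteration, only the spokes $a_i$ and $a_{i+1}$ are present. They split the input face into a triangle $q$, which contains wedge $i$, and another face, which we still call $r$.

Give $a_i$ cost $\lambda$ and $a_{i+1}$ cost $0$, so that the distance from $\rho$ to $z\in V$ is
\[
\dist_\lambda(z)=\min\{\lambda+\dist(u,z),\ \dist(v,z)\}.
\]
The \emph{slack} of a dart $z\to z'$ is $\dist_\lambda(z)+c(z\to z')-\dist_\lambda(z')\ge0$. A dart is \emph{tight} if its slack is zero. The tight darts form an acyclic graph. If some tight path to $z$ begins with $a_j$, then that path competes in the definition of $P_j(z)$, and $P_j(z)$ is also tight.

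We maintain a spanning tree $T$ of tight darts rooted at $\rho$, and write $T[z]$ for its path to $z$. A vertex $z$ is \emph{red} if $T[z]$ begins with $a_i$. All other vertices, including $\rho$, are \emph{blue}. A non-tree dart is \emph{active} if its tail is blue and its head is red. Initially $T=T_i$ and $\lambda=-\dist(u,v)$, so $a_{i+1}$ is the only active dart, and it is tight. Raising $\lambda$ lowers the slacks of the active darts, raises those of their reversals, and leaves the others fixed.

\paragraph{The tour.}
Walk around $T$, starting at the dart $a_i$. If the current dart $d$ belongs to a tree edge, move to $\pi(\bar d)$. Otherwise, write down $d$ and move to $\pi(d)$. Stop on returning to $a_i$. The resulting word $W$ is the \emph{tour}. Its letters are the darts of non-tree edges, each appearing once.

The darts with tails in a rooted subtree are consecutive in $W$. Darts with red tails come first, followed by darts with blue tails; the place between the two groups is the \emph{gap}. Within each group, the darts $d$ appear in the left-to-right order of the walks $T[\mathit{tail}(d)]\cdot d$. We call $d$ \emph{closing} if $\bar d$ precedes $d$. A dart is active exactly when it is closing and the gap separates it from its reversal.

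\paragraph{The pivot rule.}
Let $d^+$ be the \emph{first tight active dart in the tour}, and let $y$ be its head. Let $d^-$ be the dart of $T$ entering $y$, and let $S$ be the vertex set of the subtree rooted at $y$. A \emph{pivot} replaces $d^-$ by $d^+$. It then rebuilds the subtree on $S$ by a left-to-right depth-first search that enters $y$ along $d^+$ and uses the tight darts within $S$. The vertices of $S$ turn blue.

If no active dart is tight, we raise $\lambda$ by the minimum slack of an active dart. A \emph{round} consists of the pivots at one value of $\lambda$; every round contains at least one pivot. The iteration ends when all vertices are blue. At that moment $\dist_\lambda(z)=\dist(v,z)$, so the slacks in $G$ are already correct for the next iteration.

\begin{lemma}\label{lem:invariant}
Throughout iteration $i$, we have $T[z]=P_i(z)$ for red $z$, and $T[z]=P_{i+1}(z)$ for blue $z\ne\rho$. In particular, the iteration ends with $T=T_{i+1}$.
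\end{lemma}
\begin{proof}
The claim holds initially. Suppose it holds before a pivot, and let $z\in S$. It suffices to show that $P_{i+1}(z)$ consists of a path in $T$, the dart $d^+$, and a tight path within $S$, because the depth-first search finds the leftmost path of this form.

Let $Q$ follow $T$ to the tail of $d^+$, then $d^+$, and then $T$ from $y$ to $z$. This path is tight and begins with $a_{i+1}$, so $P_{i+1}(z)$ is tight. By Lemma~\ref{lem:greedy} and induction, the prefix of $P_{i+1}(z)$ ending at its last blue vertex is a path in $T$. The next dart is tight and active, and all later vertices are red. If that dart were not $d^+$, it would follow $d^+$ in the tour, and $Q$ would be left of $P_{i+1}(z)$. So that dart is $d^+$.

Suppose $P_{i+1}(z)$ later visits a red vertex $w\notin S$. Then $P_i(y)$ extends to a tight path to $w$. The path $P_i(w)=T[w]$ avoids $y$, and by acyclicity it is not a prefix of $P_i(y)$. Therefore it branches off $P_i(y)$ to the left. Extending $P_i(w)$ along $P_{i+1}(z)$ gives a tight path to $z$ that is left of $P_i(z)$, because $P_i(y)$ is a prefix of $P_i(z)$. This is a contradiction.
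\end{proof}

\section{The Structure of Pivots}\label{sec:structure}

\subsection{Preliminary Observations}\label{sec:observations}

The letter after $d$ in the tour is the next non-tree dart after $\bar d$ on the boundary of $\rf(d)$. Thus $W$ is a closed walk in the cut graph $X$. It starts and ends at $r$, passes each corner of $X$ once, and is at $q$ at the gap.

Repeatedly delete from $X$ a dual vertex $p\ne r$ of degree $1$, and let $\up(p)$ be the dart leaving $p$ when it is deleted. The deleted edges form the \emph{hair}, and what remains is the \emph{core}. Deleting $p$ cancels the adjacent letters $\overline{\up(p)}\,\up(p)$ in the tour. Conversely, any two adjacent letters that are reversals of each other reveal such a vertex. So the subsequence $\omega$ of core darts in $W$ is obtained by cancelling adjacent reversals, in any order, for as long as possible.

Each dart $d=\up(p)$ is closing. The part of the tour between $\bar d$ and $d$ walks around the tree of faces \emph{below} $d$, namely those whose $\up$ pointers lead through $d$. In particular, that part contains only hair darts and is closed under reversal. It follows that the active hair darts are those obtained by following $\up$ pointers from $q$ to the core. We call this dual path the \emph{chain}. Its darts appear in order in $W$, before all core darts that follow the gap.

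Cut the core at $r$ and at its vertices of degree at least $3$. The pieces are called \emph{cut paths}. Every core vertex other than $r$ has degree at least $2$ and the cycle rank is at most $2g$, so there are fewer than $6g$ cut paths. Each appears in $\omega$ as two \emph{blocks} of consecutive letters, one the reversal of the other. The last letter of a block is called \emph{terminal}.

\begin{lemma}\label{lem:criteria}
A non-tree edge $e$ is in the hair if and only if $X-e$ has a tree component avoiding $r$. Distinct core edges $e$ and $f$ lie on the same cut path if and only if $X-e-f$ has a tree component that avoids $r$ and contains exactly one end of each.
\end{lemma}
\begin{proof}
The first claim is immediate from the deletion process. If $e$ and $f$ lie on one cut path, the part between them, with its hair, is the required component. Conversely, suppose such a component contains $t$ core vertices. They span a tree, so their core degrees sum to $2(t-1)+2$. All these degrees therefore equal $2$, and the tree is a path joining $e$ to $f$.
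\end{proof}

The \emph{state} of an edge records whether it is a tree, hair, or core edge and, in the last two cases, which of its darts is closing. A pivot is a \emph{hair pivot} or a \emph{core pivot} according to the state of $d^+$. Before a pivot, write the tour as
\begin{equation}\label{eq:before}
R_1\;S_1\,\bar d^+\,S_2\;R_2\ \big|\ B_1\;d^+\;B_2,
\end{equation}
where the vertical line is the gap and $W_S=S_1\bar d^+S_2$ consists of the letters with tails in $S$. The pivot replaces $W_S$ by $d^-$, and it replaces $d^+$ by the word $W'_S$ of the rebuilt subtree.

A core pivot \emph{charges} every edge with an endpoint in $S$. A hair pivot charges only the edges of $d^+$, of $d^-$, and of the darts in $S_2$.

\begin{lemma}\label{lem:hair}
A hair pivot changes neither the subtree on $S$ nor the word $\omega$. The edge of $d^-$ joins the hair. Apart from $d^+$ and $d^-$, the only edges that change state are those met by following $\up$ pointers from $\lf(\bar d^-)$ to $\lf(d^+)$. Their darts exchange order, and they are all charged.
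\end{lemma}
\begin{proof}
Let $z\in S\setminus\{y\}$. If $P_i(z)$ and $P_{i+1}(z)$ leave $y$ along the same dart, they agree from then on by Lemma~\ref{lem:greedy}. Otherwise, they leave along darts $o$ and $o'$ such that $\bar d^-,o,\bar d^+,o'$ are in clockwise order. They then leave on opposite sides of the fundamental cycle of $d^+$. This cycle separates $\Sigma$ by Lemma~\ref{lem:regions}, and it meets $S$ only at $y$. But both paths stay in $S$ and end at $z$, a contradiction.

So the subtree is unchanged, and the new tour is
\[
R_1\;d^-\;R_2\ \big|\ B_1\;S_2\,\bar d^-\,S_1\;B_2.
\]
The word $S_2R_2B_1$ cancels completely, and hence so does its cyclic shift $R_2B_1S_2$. Thus $\omega$ is unchanged and $d^-$ joins the hair. The darts of any other edge exchange order exactly when one lies in $S_2$ and the other in $R_2B_1$. In \eqref{eq:before}, the place between $S_2$ and $R_2$ is at the face $\lf(\bar d^-)$. So these are the edges on the stated path.
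\end{proof}

\begin{lemma}\label{lem:core}
A core pivot preserves the state of every uncharged edge. Two uncharged core edges share a cut path after the pivot if and only if they did before. The subword between the darts of an uncharged hair edge contains only uncharged darts and is unchanged.
\end{lemma}
\begin{proof}
The old and new trees both contain $T_0=T-S$, and uncharged edges have both endpoints in $T_0$. By Lemma~\ref{lem:regions}, the criteria of Lemma~\ref{lem:criteria} depend only on $T_0+e$ and $T_0+e+f$. Uncharged letters also keep their relative order. This proves the first two claims.

The subword between the darts of an uncharged hair edge contains all of $W_S$ or none of it. It cannot contain the core dart $\bar d^+$, so it avoids $W_S$. Being closed under reversal, it contains no charged dart.
\end{proof}

Between iterations, we delete $a_i$ and insert $a_{i+2}$. In $X$, the deletion removes a leaf adjacent to $r$ or undoes the subdivision of an edge at $r$. The insertion does the opposite. The other letters keep their order. Consequently, \emph{an edge of $G$ changes state only when it is charged}.

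\subsection{Counting Charges}

\begin{lemma}\label{lem:charges}
Each edge is charged at most $8g+4$ times. In particular, there are $O(gn)$ pivots and $O(gn)$ changes to $T$.
\end{lemma}
\begin{proof}
Consider a pivot in iteration $i$, and suppose $i$ is regular for some $z\in S$. Both $P_i(z)$ and $P_{i+1}(z)$ visit $y$, so they coincide after $y$. Their union is therefore a subtree of $T$ together with $d^+$. The disk $D_i(z)$ avoids $r$, because $r$ contains wedge $k$. By Lemmas~\ref{lem:regions} and~\ref{lem:criteria}, the pivot is a hair pivot, and the faces below $d^+$ are exactly those in $D_i(z)$. Hence every edge charged by this pivot has a side in $D_i(z)$.

Now fix an edge. Whenever it is charged, one of its endpoints $z$ lies in $S$, and each vertex lies in $S$ once per iteration. At most $4g$ iterations are irregular for $z$. Since the disks $D_i(z)$ are disjoint, at most two regular iterations charge the edge with $z\in S$. Summing over both endpoints gives the bound.
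\end{proof}

Let $M$ be the number of active darts, summed over all increases of $\lambda$.

\begin{lemma}\label{lem:active}
We have $M=O(gn^2)$. If the costs are integers, then $M=O(gL)$.
\end{lemma}
\begin{proof}
There are $O(gn)$ rounds, which gives the first bound. Between consecutive charges to an edge, at most one of its darts, say $d$, can be active. During that time the slack of $d$ never increases, and it stays between $0$ and $c(d)+c(\bar d)$. With integer costs, it drops by at least $1$ whenever $\lambda$ increases while $d$ is active. The second bound now follows from Lemma~\ref{lem:charges}.
\end{proof}

\subsection{Counting Switches}

A \emph{passage} through a face $p$ is a pair of consecutive darts of the chain that meet at $p$. Record the passages after every pivot that does not end an iteration. A \emph{switch} is a passage that differs from the previous recorded passage through the same face.

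\begin{lemma}\label{lem:switches}
There are $O(gn)$ switches.
\end{lemma}
\begin{proof}
First suppose that every face other than $r$ has at most three sides. For each face $p$, divide time into \emph{periods} at the pivots that charge an edge of $p$. There are $O(gn)$ periods over all faces, so it suffices to count switches between two passages in the same period. The edges of $p$ have fixed states during a period.

If such a switch occurs, then $p$ is a triangle whose three edges are in the hair. Name its vertices so that $\up(p)$ is $f=z_3\to z_1$ and the two possible preceding darts of the chain are $e_1=z_2\to z_1$ and $e_2=z_3\to z_2$. Throughout the period, the tour contains
\[
\bar f\;\bar e_1\cdots e_1\;\bar e_2\cdots e_2\;f.
\]
The tails of these six letters are $z_1,z_1,z_2,z_2,z_3,z_3$. Thus the blue vertices always form a suffix of $(z_1,z_2,z_3)$. Let $s$ be the length of that suffix. The passage is $(e_2,f)$ when $s=1$, and it is $(e_1,f)$ when $s=2$. The two kinds of switches alternate, so it suffices to count switches from $s=1$ to $s=2$.

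Call $p$ \emph{locked} if some rooted subtree of $T$ contains $z_1$ and $z_2$ but not $z_3$. The face is locked when $s=1$ and unlocked when $s=2$. Replacing a spoke between iterations does not affect this property. Therefore some pivot between the two passages unlocks $p$. Its set $S$ contains a vertex of $p$. It charges no edge of $p$, so it is a hair pivot and leaves the subtree on $S$ intact.

Suppose this pivot raises the suffix length from $s$ to $s'$. We know that $s\ne2$ and $s'\ne1$. Three more cases are impossible:
\begin{itemize}
\item If $(s,s')=(0,2)$, then $S$ contains $z_2$ and $z_3$ but not $z_1$, so $p$ was already unlocked.
\item If $(s,s')=(1,3)$, then $S$ contains $z_1$ and $z_2$ but not $z_3$, so $p$ remains locked.
\item If $(s,s')=(0,3)$, then $S$ contains all three vertices, so the pivot does not affect whether $p$ is locked.
\end{itemize}
Hence $(s,s')=(1,2)$, and $z_2$ is the only vertex of $p$ in $S$. Before the pivot, the adjacent letters $e_1\bar e_2$ lie in $W_S$, while $\bar e_1$ precedes $W_S$ and $e_2$ follows it. If another face had a later pair $e'_1\bar e'_2$ of this kind, then $e'_1$ would lie between $\bar e_2$ and $e_2$ while its reversal would not. That is impossible for a hair edge. So each pivot accounts for at most one such switch, and Lemma~\ref{lem:charges} gives the bound.

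For a general graph, triangulate every larger face other than $r$ with diagonals that cost more than all original darts together. We do this only in the analysis. The diagonals are never tight, so the sequence of pivots is the same. The original edges keep their states by Lemma~\ref{lem:criteria}. The refined graph has size $O(n)$ and hence has $O(gn)$ switches.

Consider a switch from $(e,f)$ to $(e',f')$ at an original face $p$. If $f\ne f'$, then $f$ was charged between the two passages. If $f=f'$, follow the two refined chains backward from $f$. They separate at a triangle inside $p$, so that triangle has a switch after the first passage and no later than the second. For fixed $p$, these time intervals are disjoint. The lemma follows.
\end{proof}

\section{Implementation}\label{sec:implementation}

Fix an integer $\beta\ge2$. We implement all iterations in $O(gn\log\beta+M/\beta)$ time.

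\subsection{Data Structures}

\paragraph{Slack lists.}
A \emph{slack list} is a sequence of darts with their slacks, stored as a doubly linked list of \emph{chunks}. Each chunk holds at most $\beta$ darts in a balanced tree with lazy additive offsets and subtree minima. Any two consecutive chunks together hold more than $\beta$ darts.

Given pointers to the darts involved, we can read a slack, find a neighbor, split a list, or concatenate two lists in $O(\log\beta)$ time. After a split or concatenation, joining a constant number of chunks restores the size condition. Scanning from a given dart to the next tight dart, or to the end of the list, takes $O(\log\beta+\ell/\beta)$ time, where $\ell$ is the number of darts passed. The same bound holds for finding the minimum of a list of length $\ell$, or subtracting a number from all its slacks.

We store slacks only for closing darts. The others follow from the identity $\slack(d)+\slack(\bar d)=c(d)+c(\bar d)$ and the fact that tree darts are tight. The value stored for the reversal of a spoke is irrelevant.

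\paragraph{The tree and the cut graph.}
We maintain the following information.
\begin{itemize}
\item We store $T$, the state of each edge, and the pointers $\up(p)$. Each face has an unordered list of its core darts. The darts around each face are numbered in advance; on $r$, the two spokes take the place of the edge $uv$.

\item We store $\omega$ in an order-maintenance list, which supports insertions, deletions, and comparisons of positions in deterministic constant time~\cite{DS}. The list also contains a \emph{marker}. The marker is at the gap, except that hair pivots may move the gap to its left.

\item Each core edge points to a record for its cut path, which holds the two terminal darts. Thus we can find both ends of the block containing any letter in constant time.

\item The $\up$ darts are partitioned into directed dual paths called \emph{solid paths}. Each is stored as a slack list.

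\item The closing core darts that are separated from their reversals by the marker form one slack list $A$, in tour order. When the marker is at the gap, these are the active core darts. In each block of closing darts, those outside $A$ form a prefix. We store that prefix as the block's \emph{idle} slack list.

\item Two \emph{fingers} delimit the prefixes of the chain and of $A$ that have been passed in the current round. These prefixes contain no tight darts. The passed prefix of the chain is the beginning of a solid path.
\end{itemize}

A \emph{marker step} moves the marker left across an interval $J$ within one block. If $J$ consists of closing darts, we move it from the end of its idle list to the front of $A$. Otherwise, we cut the reversal of $J$ out of $A$ and append it to its idle list. Either way, the step takes $O(\log\beta)$ time.

\subsection{Checking for Pivots}

The first pivot of an iteration uses $a_{i+1}$ and needs no search. From then until the iteration ends, both spokes are in $T$, so $q$ is a leaf of $X$ and the chain is non-empty. We find each later pivot in four steps.

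\begin{enumerate}
\item \emph{Scan the chain.} Let $e$ be the last passed dart of the chain, and let $p=\rf(e)$; if no dart has been passed, let $p=q$. If $p$ is in the core, go to step 2. Otherwise, let $f=\up(p)$. If $e$ exists and does not precede $f$ on a solid path, perform a \emph{splice}: split the list of $f$ just before $f$, and append the second part to the list ending with $e$. Now scan from $f$, advancing the finger. If we find a tight dart, it is $d^+$. Otherwise, repeat this step.

\item \emph{Move the marker.} If a hair pivot has occurred since the marker was last positioned, move it to the gap as described below, and put the finger of $A$ at the front.

\item \emph{Scan the core.} Scan $A$ from its finger, advancing the finger. If we find a tight dart, it is $d^+$.

\item \emph{End the round.} The active darts now form two slack lists, the chain and $A$. Add their minimum slack to $\lambda$ and subtract it from both lists. Reset both fingers and return to step 1.
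\end{enumerate}

This procedure examines active darts in tour order, so it follows the pivot rule.

To locate the gap in step 2, let $e$ be the last dart of the chain and $p=\rf(e)$. Each place in $\omega$ corresponds to a stretch of the boundary of a core face between consecutive core edges. (The stretch of $r$ containing $\rho$ is cut at $\rho$, giving the first and last places.) The gap is the place whose stretch contains $\bar e$. Using the numbering of the face boundaries, we can test any place in constant time.

If $p\ne r$ and $p$ has core degree $2$, we test both places at $p$. We then take marker steps to the correct one, crossing as much of a block as possible in each step. Otherwise, the gap is not interior to a block, so we move to successive block boundaries and test each in turn. In both cases, every marker step except the first crosses a terminal dart.

\subsection{Performing a Pivot}

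We spend $O(\log\beta)$ time per charged edge.

\paragraph{Hair pivots.}
Replace $d^-$ by $d^+$ in $T$. Follow $\up$ pointers from $\lf(\bar d^-)$ to find the path of Lemma~\ref{lem:hair}. The passed darts of the chain that lie on this path form a suffix of the passed prefix; move the finger back over them. Cut $d^+$ and the darts of the path out of their solid paths. Reverse the $\up$ pointers along the path, and set $\up(\lf(\bar d^-))=\bar d^-$. Each new $\up$ dart becomes a solid path by itself. The core needs no update.

\paragraph{Core pivots.}
Here the marker is at the gap, and the whole chain has been passed. Traverse $S$, read the slacks of all charged edges, and run the depth-first search. This yields $W_S$ and $W'_S$. The reversals of successive darts of the chain proceed left from the gap, and they cannot pass the core dart $\bar d^+$. So the charged darts of the chain form a suffix; move the finger back over them. We then update $\omega$ in three steps.

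\begin{enumerate}
\item \emph{Insert all charged hair darts, in tour order.} The letters of $W_S$ go around $\bar d^+$, which is already present. Every other charged hair dart has its reversal in $W_S$, so no core dart lies between it and $W_S$. Its state tells us whether it precedes or follows $W_S$. On each side, these darts appear in the opposite order from their reversals. All insertions are made left of the marker. If the chain has a charged dart, we then move the marker to just before the first one. The marker is again at the gap.

\item \emph{Replace $W_S$ by $d^-$, and replace $d^+$ by $W'_S$.} We now have the new tour without its uncharged hair darts. By Lemma~\ref{lem:core}, this word can be obtained from the new tour by cancellations.

\item \emph{Cancel adjacent reversals, ignoring the marker.} When $\bar d\,d$ cancels, set $\up(\lf(d))=d$. By Lemma~\ref{lem:core}, only charged letters cancel. So it suffices to test each charged letter against its neighbors, and then to test each pair made adjacent by a cancellation. The result is the new word $\omega$.
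\end{enumerate}

Next, update the lists of core darts of the affected faces. By Lemma~\ref{lem:core}, uncharged core edges can keep their cut path records. Consider a maximal run of charged edges along a new cut path. If an uncharged edge adjoins the run on that path, the run adopts its record. Otherwise, the run is the entire cut path and receives a new record. An uncharged dart $d$ can become terminal, or cease to be terminal, only if $\rf(d)$ is incident to a charged edge and has core degree $2$ before or after the pivot. We therefore find and update all affected terminal darts in constant time per charge.

Finally, remove the old charged darts from their slack lists, closing the holes in $A$ and in the idle lists. Each new $\up$ dart becomes a solid path by itself. The new members of $A$ all lie in $W'_S$. Insert them in order at the former position of $d^+$, and put the finger just before that position. Insert the other new closing core darts into idle lists, run by run, next to their neighbors in their blocks.

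\subsection{Starting an Iteration}

We compute $T_1$ using Dijkstra's algorithm and a depth-first search. For integer costs, keep the distinct tentative distances in a level-linked $(2,4)$-tree, with a bucket of darts at each key. This tree supports deleting the minimum in constant amortized time, and finding or inserting a key of rank $t$ in $O(\log(2+t))$ amortized time~\cite{HM}. The key produced by relaxing $d$ has rank at most $c(d)+1$. By concavity, the total time is $O(n\log(2+L/n))$. For real costs it is $O(n\log n)$. The remaining structures take $O(n\log\beta)$ time to build, with every solid path a single dart.

When an iteration ends, we take marker steps to the beginning of $\omega$, which empties $A$. We then delete the old spoke and insert the new one. As described in Section~\ref{sec:observations}, this affects only a leaf or a subdivision at $r$, so it requires a constant number of updates. Each iteration starts with the marker at the end of $\omega$, where $A$ is also empty, and with no passed darts. If the new spoke is a core dart, it is the last letter, and we step across it. The marker is now at the gap, and we perform the first pivot.

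\subsection{Running Time Analysis}

There are $O(gn)$ charges, pivots, and rounds by Lemma~\ref{lem:charges}. It remains to count marker steps, splices, and passed darts.

Each iteration starts with fewer than $12g$ terminal darts, and a core pivot creates a constant number per charge. Within an iteration, no uncharged letter returns to the left of the marker. Since $k\le2n$, there are $O(gn)$ marker steps.

The link made by a splice at a face $p$ survives until the next splice at $p$ or the next charge to an edge of $p$. So between two splices at $p$ there is either such a charge or a switch at $p$. By Lemmas~\ref{lem:charges} and~\ref{lem:switches}, there are $O(gn)$ splices.

No dart is passed twice in one round. The finger of the chain moves back only over darts that become inactive. The finger of $A$ is reset within a round only after a hair pivot, and then it has no passed darts behind it. To see this, let $e$ be a passed core dart that is still active. The chain had no tight dart when $e$ was passed. Later pivots in the round occur after $e$ in the tour and create active darts only after $e$. Those darts are not on the chain, so no hair pivot occurs.

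A passed dart either remains active until $\lambda$ increases or loses its red head in a pivot. In the second case its edge is charged. This is clear for a core pivot. For a hair pivot, the dart lies in $B_1$ in \eqref{eq:before}, so its reversal lies in $S_2$. Thus the scans pass $M+O(gn)$ darts in total.

The iterations therefore take $O(gn\log\beta+M/\beta)$ time. We choose $\beta=n$ for real costs and $\beta=\min\{n,\lceil2+L/n\rceil\}$ for integer costs. By Lemma~\ref{lem:active}, the total time is $O(gn\log\beta)$.

\subsection{Zero-Cost Cycles}\label{sec:zero}

We now remove the assumption that directed cycles have positive cost. Draw inside $r$ a parallel copy of each edge on its boundary walk, adding $1$ to both dart costs. No shortest path uses a copy, and $r$ keeps its corners. For each strong component $C$ of the zero-cost darts, choose a root and two zero-cost spanning trees of $C$: a tree $I_C$ directed toward the root, and a tree $O_C$ directed away from it. Contract the edges of every $I_C$, and give cost $1$ to both darts of every loop. The resulting graph on $\Sigma$ has size $O(n)$, total cost $O(n+L)$, and no zero-cost cycle. We run our algorithm on it.

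Let $y_i\in C$ be the original head of the dart of $T_i$ entering $C$. We expand $C$ using the path in $I_C$ from $y_i$ to the root, and the predecessor in $O_C$ of every vertex off that path. This gives a shortest path tree in $G$. Replacing $y_i$ by $y_{i+1}$ affects only the vertices on the path between them in $I_C$. Using depths, we find this path in time proportional to its length.

The indices that are irregular for $C$ contribute $O(g|C|)$ to these lengths. Suppose $i$ is regular for $C$ and the entering dart changes. By Lemma~\ref{lem:wedge}, the paths $P_i(C)$ and $P_{i+1}(C)$ form a simple cycle, and $D_i(C)$ contains one of the two angles between their last darts. These angles are disjoint for different $i$. The cyclic order at the contracted vertex is the order in which a walk around $I_C$ meets the incident darts. So the angles correspond to disjoint pieces of that walk, each joining $y_i$ and $y_{i+1}$, and the regular indices contribute $O(|C|)$. All expansions together take $O(gn)$ time. We have proved our main result.

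\begin{theorem}\label{thm:main}
Let $G$ be a graph of size $n$ with non-negative dart costs, embedded on an orientable surface of genus at most $g$, where $g\ge1$. Let $u_1,\dots,u_k$ be the vertices around a face. A deterministic algorithm computes a shortest path tree from $u_1$, and $O(gn)$ changes that transform it successively into shortest path trees from $u_2,\dots,u_k$, in $O(gn\log n)$ time. If the costs are integers with sum $L$, the running time is also
\[
O\bigl(gn\log(2+L/n)\bigr).
\]
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

Two simple examples show that neither the factor of $g$ nor the logarithm in Theorem~\ref{thm:main} can be reduced when the other is constant.

\begin{theorem}
For all positive integers $g\le m$, there is an unweighted undirected graph of size $O(m)$ and genus at most $g$ with a face around which every sequence of shortest path trees undergoes $\Omega(gm)$ changes.
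\end{theorem}
\begin{proof}
Let a cycle $u_1,\dots,u_{2g}$ bound a face $r$ in the plane. Outside $r$, join a vertex $x$ to every $u_i$ with $i$ odd, and join $x$ to a vertex $x'$ by $m$ paths of length two. Then join $x'$ to every $u_i$ with $i$ even, at corners outside $r$. Each of these last $g$ edges raises the genus by at most one. The $m$ middle vertices must have predecessor $x$ for odd sources and predecessor $x'$ for even sources. This forces $(2g-1)m$ changes.
\end{proof}

The second example is a bounded-cost version of the $\Omega(n\log n)$ decision tree bound of Eisenstat and Klein~\cite{EK}. It applies to any algorithm that, like ours, inspects costs only through additions, subtractions, and comparisons.

\begin{theorem}
For all integers $2\le h\le m$, such an algorithm needs $\Omega(m\log h)$ comparisons in the worst case on planar undirected graphs of size $O(m)$ with costs in $\{1,\dots,2h\}$.
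\end{theorem}
\begin{proof}
Take a path $s_0,\dots,s_h$ of unit-cost edges on the outer face. For $1\le j\le m$, choose $t_j\in\{1,\dots,h\}$, and add a vertex $z_j$ joined to $s_0$ with cost $2t_j-1$ and to $s_h$ with cost $h$. From the source $s_i$, the two routes to $z_j$ cost $i+2t_j-1$ and $2h-i$. So the predecessor of $z_j$ is $s_0$ exactly when $i\le h-t_j$. The output therefore determines $t_1,\dots,t_m$, and the decision tree has at least $h^m$ leaves.
\end{proof}

\paragraph{Remark.}
One might hope to remove the factor of $g$ from~\cite{EFL} by shortening the perturbation vectors to constant length. That is impossible for a scheme that, like theirs, ignores the costs, uses polynomially bounded integers, and makes every minimum-cost flow unique. Two perfect matchings of $K_{t,t}$ that differ by a single cycle must receive different total perturbations, since suitable costs make them the only optimal matchings. Kane, Lovett, and Rao~\cite{KLR} prove that a set of perfect matchings containing no such pair has size at most $t!/2^{t/2-2}$. So the totals take $2^{\Omega(t)}$ values. Since $K_{t,t}$ has genus $\Theta(t^2)$, the vectors need $\Omega(\sqrt g/\log g)$ components.

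\section{Applications}\label{sec:applications}

As before, let $\beta=n$ for real costs and $\beta=\min\{n,\lceil2+L/n\rceil\}$ for integer costs.

\subsection{Shortest Path Distances}

A distance oracle follows by persistence, as in~\cite{K05,CCE}. Store an Euler tour of the current tree in a balanced search tree, with value $c(d)$ where the tour descends along $d$ and value $-c(d)$ where it returns. Distances from the root are prefix sums. We pass from one tree to the next by performing all cuts and then all links, each in $O(\log n)$ time. The nodes have bounded in-degree, so partial persistence adds only constant amortized overhead per modification and constant overhead per query step~\cite{DSST}.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, we can deterministically build, in $O(gn\log n)$ time and space, a data structure that returns $\dist(u_i,x)$ for any index $i$ and vertex $x$ in $O(\log n)$ time.
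\end{theorem}

Many applications need only a structured set of distances. Let $v_1,\dots,v_m$ be the vertices of a walk in $G$. A \emph{monotone correspondence} is a list of distinct index pairs $(i,j)$ in which neither coordinate decreases.

\begin{theorem}\label{thm:monotone}
In the setting of Theorem~\ref{thm:main}, we can deterministically compute $\dist(u_i,v_j)$ for all pairs in a monotone correspondence in $O((gn+m)\log\beta)$ time.
\end{theorem}
\begin{proof}
The contraction in Section~\ref{sec:zero} preserves distances, so assume that directed cycles have positive cost. We maintain $\dist_\lambda(t)$ for the current target $t$. Advancing $t$ along a dart $d$ adds $c(d)-\slack(d)$. A new iteration subtracts $\dist(u,v)=c(u\to v)-\slack(u\to v)$. An increase of $\lambda$ is added exactly when $t$ is red.

To find the color of $t$, we use the parity method of Erickson et al.~\cite{EFL}. Mark the edges used an odd number of times by some walk from $v$ to $t$. Each move of the source or target flips one mark. Since $v$ is blue whenever $\lambda$ increases, $t$ is red exactly when an odd number of active darts are marked. Storing subtree parities in the chunks lets us compute this parity within the time already spent ending the round.
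\end{proof}

\subsection{Non-trivial Cycles}

Erickson~\cite{E} reduces finding a shortest non-separating cycle to $O(g)$ multiple-source computations. Fox~\cite{F} reduces finding a shortest non-contractible cycle on a surface with $b$ boundary components to $O(g^2+b)$ such computations. Each takes place in a derived graph of size $O(n)$, genus $O(g)$, and total cost $O(L)$, built using shortest path trees and linear-time cutting and copying. As observed in~\cite[Section 8.2]{EFL}, these reductions do not otherwise need unique shortest paths, and they request only monotone correspondences with $m=O(n)$. Substituting Theorem~\ref{thm:monotone} gives the following bounds.

\begin{corollary}
Let $G$ be a graph of size $n$ with positive dart costs, embedded on an orientable surface of genus $g\ge1$ with $b$ boundary components. We can deterministically compute a shortest non-separating cycle in $O(g^2n\log\beta)$ time and a shortest non-contractible cycle in $O((g^2+b)gn\log\beta)$ time. For unweighted undirected graphs, these bounds are $O(g^2n)$ and $O((g^2+b)gn)$.
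\end{corollary}

\begin{thebibliography}{99}

\bibitem{CCE} S. Cabello, E. W. Chambers, and J. Erickson. Multiple-source shortest paths in embedded graphs. \emph{SIAM J. Comput.}, 42(4):1542--1571, 2013.

\bibitem{CGT} N. S. Choudhury, C. Gupta, and R. Tewari. Path isolation and reachability in surface-embedded graphs with restricted cycle and cut structure. arXiv:2611.09262, 2026.

\bibitem{DKGW} D. Das, E. Kipouridis, M. Probst Gutenberg, and C. Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. In \emph{Proc. SOSA}, 2022. arXiv:2111.07360.

\bibitem{DS} P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. STOC}, 1987.

\bibitem{DSST} J. R. Driscoll, N. Sarnak, D. D. Sleator, and R. E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1):86--124, 1989.

\bibitem{EK} D. Eisenstat and P. N. Klein. Linear-time algorithms for max flow and multiple-source shortest paths in unit-weight planar graphs. In \emph{Proc. STOC}, 2013.

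\bibitem{E} J. Erickson. Shortest non-trivial cycles in directed surface graphs. In \emph{Proc. SoCG}, 2011.

\bibitem{EFL} J. Erickson, K. Fox, and L. Lkhamsuren. Holiest minimum-cost paths and flows in surface graphs. In \emph{Proc. STOC}, 2018. Full version: arXiv:1804.01045.

\bibitem{F} K. Fox. Shortest non-trivial cycles in directed and undirected surface graphs. In \emph{Proc. SODA}, 2013. arXiv:1111.6990.

\bibitem{GST} C. Gupta, V. R. Sharma, and R. Tewari. Efficient isolation of perfect matching in $O(\log n)$ genus bipartite graphs. In \emph{Proc. MFCS}, 2020. arXiv:2511.21217.

\bibitem{HM} S. Huddleston and K. Mehlhorn. A new data structure for representing sorted lists. \emph{Acta Inform.}, 17:157--184, 1982.

\bibitem{KLR} D. Kane, S. Lovett, and S. Rao. The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes. In \emph{Proc. FOCS}, 2017. arXiv:1702.05773.

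\bibitem{KO} R. M. Karp and J. B. Orlin. Parametric shortest path algorithms with an application to cyclic staffing. \emph{Discrete Appl. Math.}, 3(1):37--45, 1981.

\bibitem{K05} P. N. Klein. Multiple-source shortest paths in planar graphs. In \emph{Proc. SODA}, 2005.

\bibitem{K26} P. N. Klein. Simple analysis of an algorithm for multiple-source shortest paths in planar graphs. arXiv:2610.02371, 2026.

\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\end{thebibliography}
\end{document}
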